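\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\gw}{{\rm gw}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The tropical limit of the $U(n)$ Ginzburg-Weinstein diffeomorphism via singular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnotetext{\emph{Keywords:} Gelfand-Zeitlin system, Poisson-Lie groups, tropical limit, singular value decomposition}

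\maketitle

\begin{abstract}
We give a short proof of a theorem of Alekseev, Lane and Li: in cluster coordinates on $U(n)^*$, the scaled Ginzburg-Weinstein diffeomorphism of Alekseev and Meinrenken converges to a Poisson isomorphism whose components are, up to a linear transformation, the Gelfand-Zeitlin action-angle coordinates. The proof shows that the singular vectors of the triangular matrices involved approach coordinate vectors, with known phases. One application of the Cauchy-Binet formula then gives the modulus and the argument of every cluster coordinate. We also obtain a closed formula for the limit, and an exponential rate of convergence for the angles as well as the actions.
\end{abstract}

\section{Introduction}\label{section 1}

The space $\cH\cong\mathfrak{u}(n)^*$ of Hermitian $n\times n$ matrices carries the Gelfand-Zeitlin integrable system of Guillemin and Sternberg \cite{GS}. Its actions $\lambda_i^{(k)}$ are the eigenvalues of a chain of principal submatrices. On the open dense set $\cH_0$ where these eigenvalues interlace strictly, they are complemented by $m=n(n-1)/2$ angles $\psi_i^{(k)}$.

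The dual Poisson-Lie group $U(n)^*$ is the group $AN$ of upper triangular matrices with positive diagonal. It is Poisson isomorphic to $\mathfrak{u}(n)^*$ \cite{GW} and has a multiplicative Gelfand-Zeitlin system, found by Flaschka and Ratiu \cite{FR}. Alekseev and Meinrenken \cite{AM} constructed a Poisson isomorphism $\gw\colon\cH\to AN$ that matches the two systems. We write $\gw_t(A)=\gw(tA)$ for $t>0$.

A third integrable system comes from tropicalization. Certain minors $\Delta_i^{(k)}$ are cluster coordinates on $AN$, and the substitution $\Delta_i^{(k)}=\exp(t\zeta_i^{(k)}+\I\varphi_i^{(k)})$ defines a chart $\Delta_t=(\zeta,\varphi)$ with values in $\mathbb{R}^{n+m}\times T^m$. Alekseev and Davydenkova \cite{AD} showed that in this chart the rescaled Poisson structure of $AN$ tends to a constant structure $\pi_\infty$ on $\cC\times T^m$, where $\cC$ is an open polyhedral cone. Alekseev, Lane and Li then proved that the maps $\Delta_t\circ\gw_t$ converge too \cite[Theorem 1.2]{ALL}. We prove their theorem in the following explicit form. Precise definitions are in Sections \ref{section 2} and \ref{section 3}.

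\begin{theorem}\label{main theorem}
As $t\to\infty$, the maps $\Delta_t\circ\gw_t$ converge on $\cH_0$, locally uniformly, to a Poisson isomorphism
\[
\Phi\colon(\cH_0,\pi_{\mathfrak{u}(n)^*})\to(\cC\times T^m,\pi_\infty).
\]
It is given by $\zeta_i^{(k)}\circ\Phi=\frac12\ell_i^{(k)}$ and $\varphi_i^{(k)}\circ\Phi=\theta_i^{(k)}$, where
\begin{equation}\label{eq: ell theta}
\ell_i^{(k)}=\sum_{q=1}^i\lambda_q^{(k)},\qquad
\theta_i^{(k)}=\sum_{q=1}^{i}\ \sum_{p=q}^{q+k-i-1}\psi_q^{(p)}.
\end{equation}
The map $\lambda\mapsto\ell$ is a linear isomorphism and $\psi\mapsto\theta$ is an automorphism of $T^m$. Thus the integrable system on $\cC\times T^m$ pulls back to the Gelfand-Zeitlin system, up to a linear transformation.
\end{theorem}

The proof in \cite{ALL} treats actions and angles separately. For the actions, it passes to matrix factorization coordinates and uses the planar network estimates of Alekseev, Podkopaeva and Szenes \cite{APS1,APS2}. For the angles, it combines the Laurent phenomenon, the Implicit Function Theorem and the estimates of \cite{AD} to show that Hamiltonian vector fields converge. It then fixes the constants of integration by locating a totally positive matrix in each Flaschka-Ratiu torus. In later work, Xu \cite{Xu} gave an explicit formula for the map of \cite{AM}, and Alekseev, Neitzke, Xu and Zhou \cite[Theorem 1.3]{ANXZ} computed the growth rates of the moduli of the corresponding minors of Stokes matrices on the caterpillar line.

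Our proof uses none of these results. Let $u_i,v_i,\sigma_i$ be the left singular vectors, right singular vectors and singular values of an upper triangular matrix. Let $u'_j,v'_j,\sigma'_j$ be those of the matrix with its first row and column removed. Then
\[
\sigma_i\langle u_i,u_j'\rangle=\sigma_j'\langle v_i,v_j'\rangle .
\]
For the matrix $\gw_t(A)$, each ratio $\sigma_i/\sigma'_j$ is exponentially large or exponentially small, so one of the two inner products is small. This makes two unitary matrices nearly triangular, and hence nearly diagonal. By induction, all singular vectors are close to coordinate vectors, up to phases which are sums of Gelfand-Zeitlin angles.

Identities of this kind are standard in the perturbation theory of eigenvectors and singular vectors \cite{DK,W}. Isolating a dominant term in a Cauchy-Binet expansion is also a step in \cite{APS2,ALL}, where it is applied to sums of squared moduli of minors. Here the expansion is applied to a single minor, so that its argument is retained.

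\begin{example}
Let $n=3$ and $A\in\cH_0$. Up to exponentially small errors, the singular vectors of $b=\gw_t(A)$ will turn out to be
\[
\begin{array}{lll}
u_1\approx e_1, & u_2\approx -e^{-\I\psi_1^{(2)}}e_2, & u_3\approx e^{-\I(\psi_1^{(1)}+\psi_2^{(2)})}e_3,\\[4pt]
v_1\approx e^{-\I(\psi_1^{(1)}+\psi_1^{(2)})}e_3, & v_2\approx e^{-\I\psi_2^{(2)}}e_2, & v_3\approx e_1.
\end{array}
\]
Since $b=\sum_j\sigma_ju_jv_j^*$ with $\sigma_1\gg\sigma_2\gg\sigma_3$, the two upper right corner minors satisfy
\[
b_{13}\sim\sigma_1e^{\I(\psi_1^{(1)}+\psi_1^{(2)})},\qquad
b_{12}b_{23}-b_{13}b_{22}\sim\sigma_1\sigma_2\,e^{\I(\psi_1^{(1)}+\psi_2^{(2)})}.
\]
These are the cases $k=3$, $i=1,2$ of Theorem \ref{main theorem}.
\end{example}

Section \ref{section 2} recalls the Gelfand-Zeitlin coordinates and the map of \cite{AM}. Section \ref{section 3} recalls the cluster coordinates and checks that the map $\Phi$ given by \eqref{eq: ell theta} is a Poisson isomorphism. The estimate for singular vectors is proved in Section \ref{section 4}. In Section \ref{section 5} we deduce Theorem \ref{main theorem}, and recover the result of \cite{ALL} on totally positive matrices as a corollary. Table \ref{table} collects the notation.

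\begin{table}[!h]
\caption{Notation.}\label{table}
\centering
\begin{tabular}{ll}
$f_k$, $E_k$ & The basis vector $e_{n+1-k}$, and the span of $f_1,\dots,f_k$\\
$X^{(k)}$ & The bottom right $k\times k$ block of $X$, acting on $E_k$\\
$\cH^\delta$ & Hermitian matrices whose interlacing gaps all exceed $\delta$\\
$\lambda_i^{(k)},\psi_i^{(k)}$ & Gelfand-Zeitlin actions and angles\\
$\ell_i^{(k)},\theta_i^{(k)}$ & Their sums \eqref{eq: ell theta}\\
$\zeta_i^{(k)},\varphi_i^{(k)}$ & Scaled polar coordinates of the minor $\Delta_i^{(k)}$\\
$\sigma_i^{(k)},u_i^{(k)},v_i^{(k)}$ & Singular values and vectors of $\gw_t(A)^{(k)}$
\end{tabular}
\end{table}

\section{Gelfand-Zeitlin coordinates and the Ginzburg-Weinstein map}\label{section 2}

The material of this section is standard. We include the short proofs because the signs matter later.

\subsection{Actions and angles}

Let $\langle x,y\rangle=x^*y$ on $\mathbb{C}^n$. Number the standard basis backwards, $f_k=e_{n+1-k}$, and let $E_k$ be the span of $f_1,\dots,f_k$. The bottom right $k\times k$ block $X^{(k)}$ of a matrix $X$ is regarded as an operator on $E_k$. For $X\in\cH$, its eigenvalues are $\lambda_1^{(k)}\geq\dots\geq\lambda_k^{(k)}$. For $\delta\geq0$, let $\cH^\delta\subseteq\cH$ be the open set where
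\begin{equation}\label{eq: gaps}
\lambda_j^{(k)}-\lambda_j^{(k-1)}>\delta,\qquad \lambda_j^{(k-1)}-\lambda_{j+1}^{(k)}>\delta,\qquad 1\leq j<k\leq n .
\end{equation}
The set for $\delta=0$ is denoted $\cH_0$. It is dense in $\cH$ and is the union of the $\cH^\delta$ with $\delta>0$. The inequalities \eqref{eq: gaps} with $\delta=0$ also define the open Gelfand-Zeitlin cone $\cC_{GZ}\subseteq\mathbb{R}^{n+m}$.

Let $X\in\cH_0$. Since $X^{(k)}$ and $X^{(k-1)}$ have no common eigenvalue, no eigenvector of $X^{(k)}$ lies in $E_{k-1}$. Hence there is a unique unit eigenvector $u_j^{(k)}=u_j^{(k)}(X)\in E_k$ with eigenvalue $\lambda_j^{(k)}$ and
\[
\langle f_k,u_j^{(k)}\rangle>0 .
\]
It depends smoothly on $X$. For $k<n$ we have
\begin{equation}\label{eq: a}
X^{(k+1)}u_j^{(k)}=\lambda_j^{(k)}u_j^{(k)}+a_j^{(k)}f_{k+1},\qquad a_j^{(k)}=\langle f_{k+1},Xu_j^{(k)}\rangle ,
\end{equation}
and $a_j^{(k)}\neq0$ because $\lambda_j^{(k)}$ is not an eigenvalue of $X^{(k+1)}$. The \emph{Gelfand-Zeitlin angles} are
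\[
\psi_j^{(k)}=\Arg a_j^{(k)}\in T=\mathbb{R}/2\pi\mathbb{Z},\qquad 1\leq j\leq k<n
\]
(compare \cite[Section 2]{AM} and \cite[Definition 3.1]{Xu}). Pairing \eqref{eq: a} with $u_i^{(k+1)}$ gives
\[
(\lambda_i^{(k+1)}-\lambda_j^{(k)})\langle u_i^{(k+1)},u_j^{(k)}\rangle=a_j^{(k)}\langle u_i^{(k+1)},f_{k+1}\rangle ,
\]
and therefore
\begin{equation}\label{eq: phases}
\Arg\langle u_j^{(k+1)},u_j^{(k)}\rangle=\psi_j^{(k)},\qquad
\Arg\langle u_{j+1}^{(k+1)},u_j^{(k)}\rangle=\psi_j^{(k)}+\pi .
\end{equation}

The Lie-Poisson structure $\pi_{\mathfrak{u}(n)^*}$ on $\cH$ is
\begin{equation}\label{eq: bracket}
\{F,G\}(X)=-\I\,\tr\big(X[\nabla F,\nabla G]\big),
\end{equation}
where gradients are taken with respect to the form $\tr(XY)$. The gradient of $\lambda_q^{(p)}$ is the orthogonal projection $P$ onto $\mathbb{C}u_q^{(p)}$. So the flow of $\{\lambda_q^{(p)},\cdot\}$ is
\[
X\mapsto g_sXg_s^{-1},\qquad g_s=e^{\I sP}.
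\]
This flow is trivial for $p=n$. The $m$ flows with $p<n$ define the \emph{Gelfand-Zeitlin torus action}, which makes $\lambda\colon\cH_0\to\cC_{GZ}$ a principal $T^m$-bundle \cite{GS}, \cite[Section 2]{AM}.

\begin{lemma}\label{lemma: action angle}
The map $(\lambda,\psi)\colon\cH_0\to\cC_{GZ}\times T^m$ is a diffeomorphism. The only nonzero brackets between its components are $\{\psi_q^{(p)},\lambda_q^{(p)}\}=-\{\lambda_q^{(p)},\psi_q^{(p)}\}=1$. A matrix in $\cH_0$ is real if and only if $\psi\in\{0,\pi\}^m$.
\end{lemma}

\begin{proof}
The flow of $\lambda_q^{(p)}$ fixes $X^{(p)}$, so it fixes $u_j^{(k)}$ for $k\leq p$. For $k>p$, the matrix $g_s$ preserves $E_k$ and fixes $f_k$, so $u_j^{(k)}$ is replaced by $g_su_j^{(k)}$. It follows that $a_q^{(p)}$ is multiplied by $e^{-\I s}$ and the other $a_j^{(k)}$ are unchanged. Thus $\psi$ trivializes the principal bundle, and the brackets involving a $\lambda$ are as stated.

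Complex conjugation is anti-Poisson and acts by $(\lambda,\psi)\mapsto(\lambda,-\psi)$. This gives the last claim, and shows that the bracket of two angles is odd under conjugation. That bracket is also torus invariant, hence a function of $\lambda$, so it is zero.
\end{proof}

\subsection{The Ginzburg-Weinstein map}

Let $\cH^+\subseteq\cH$ be the set of positive definite matrices. The map $h\colon AN\to\cH^+$, $h(b)=bb^*$, is a diffeomorphism.

\begin{theorem}\cite[Theorem 1.2]{AM}\label{theorem: AM}
There is a unique continuous map $\gamma\colon\cH\to\cH^+$ such that
\begin{enumerate}
\item[(i)] $\lambda_i^{(k)}(\gamma(A))=\exp\lambda_i^{(k)}(A)$ for all $1\leq i\leq k\leq n$;
\item[(ii)] on $\cH_0$, the map $\gamma$ commutes with the Gelfand-Zeitlin torus action;
\item[(iii)] $\gamma$ maps each connected component of the set of real matrices in $\cH_0$ into itself.
\end{enumerate}
\end{theorem}

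The statement in \cite{AM} uses top left blocks; reversing the basis gives the one above. As in \cite{ALL}, the scaled Ginzburg-Weinstein diffeomorphism is
\[
\gw_t(A)=h^{-1}(\gamma(tA)).
\]
It is Poisson for the structure $t\pi_{U(n)^*}$ on $AN$, but we will only need properties (i)--(iii), in the following form.

\begin{lemma}\label{lemma: gw}
Let $A\in\cH_0$ and $b=\gw_t(A)$. Then $bb^*\in\cH_0$, and
\[
\lambda_i^{(k)}(bb^*)=e^{t\lambda_i^{(k)}(A)},\qquad\psi(bb^*)=\psi(A).
\]
\end{lemma}

\begin{proof}
The first two claims follow from (i). The function $\psi\circ\gamma-\psi$ is torus invariant by (ii). By Lemma \ref{lemma: action angle}, the set $\{\psi=0\}$ is a component of the set of real matrices in $\cH_0$ and meets every orbit. So $\psi\circ\gamma=\psi$ by (iii). Finally, $\psi(tA)=\psi(A)$.
\end{proof}

\section{Cluster coordinates and the constant Poisson structure}\label{section 3}

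For $b\in AN$ and $1\leq i\leq k\leq n$, let $\Delta_i^{(k)}(b)$ be the minor of $b^{(k)}$ on its first $i$ rows and last $i$ columns. In our labelling, its rows correspond to $f_k,\dots,f_{k-i+1}$ and its columns to $f_i,\dots,f_1$, in this order. Where all these minors are nonzero, the chart $\Delta_t=(\zeta,\varphi)$ is defined by
\[
\zeta_i^{(k)}=\frac1t\ln|\Delta_i^{(k)}|\quad(i\leq k),\qquad\varphi_i^{(k)}=\Arg\Delta_i^{(k)}\quad(i<k).
\]
Let $\cC$ be the image of $\cC_{GZ}$ under the linear isomorphism $\lambda\mapsto\ell$. This is the open cone given by the rhombus inequalities. The constant Poisson structure $\pi_\infty$ on $\cC\times T^m$, computed in \cite{AD} and stated in this form in \cite[Theorem 3.1]{ALL}, is
\begin{equation}\label{eq: pi infinity}
\{\zeta_r^{(p)},\varphi_i^{(k)}\}_\infty=\tfrac14\big(\sgn(p-k)-1\big)(C-R),\qquad\{\zeta,\zeta\}_\infty=\{\varphi,\varphi\}_\infty=0 .
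\end{equation}
Here $C$ and $R$ count the common columns and the common rows of $\Delta_r^{(p)}$ and $\Delta_i^{(k)}$. We take \eqref{eq: pi infinity} as the definition of $\pi_\infty$.

\begin{remark}
The normalizations \eqref{eq: bracket} and \eqref{eq: pi infinity} are compatible. For $n=2$, the bracket of \cite{AD} has $\{b_{22},b_{12}\}=-\frac{\I}{2}b_{22}b_{12}$. For $X=bb^*$ this gives $\{X_{22},X_{12}\}=-\I X_{22}X_{12}$, whose linearization at the identity agrees with \eqref{eq: bracket}. To have $\{\lambda,\psi\}=+1$, replace $\psi$ by $-\psi$. This only changes the linear transformation in Theorem \ref{main theorem}.
\end{remark}

That a linear Poisson isomorphism between $\cH_0$ and $\cC\times T^m$ exists is known from \cite[Theorem 7]{AD}. For our formula the verification is a count.

\begin{proposition}\label{proposition: poisson}
The map $\psi\mapsto(\theta_i^{(k)})_{i<k}$ is an automorphism of $T^m$, and $\Phi=(\frac12\ell,\theta)$ is a Poisson isomorphism from $\cH_0$ to $(\cC\times T^m,\pi_\infty)$.
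\end{proposition}

\begin{proof}
By \eqref{eq: ell theta}, the angle $\psi_q^{(p)}$ occurs in $\theta_i^{(k)}$ exactly when $p-k+i<q\leq i$. In particular, $\theta_i^{(k)}$ is $\psi_i^{(k-1)}$ plus angles $\psi_q^{(p)}$ with $p<k-1$. So $\psi\mapsto\theta$ is given by a unitriangular integer matrix, and $\Phi$ is a diffeomorphism by Lemma \ref{lemma: action angle}. By the same lemma, $\{\ell,\ell\}=\{\theta,\theta\}=0$ and
\[
\{\tfrac12\ell_r^{(p)},\theta_i^{(k)}\}=-\tfrac12\,\#\{1\leq q\leq r:\ p-k+i<q\leq i\}.
\]
If $p\geq k$, this is zero. So is \eqref{eq: pi infinity}, since $C=R$ when $p=k$. Now let $p<k$. The columns of $\Delta_r^{(p)}$ correspond to $f_q$ and its rows to $f_{p+1-q}$, for $1\leq q\leq r$. Such a column belongs to $\Delta_i^{(k)}$ exactly when $q\leq i$, and such a row exactly when $q\leq p-k+i$. Hence the bracket is $-\frac12(C-R)$, as required.
\end{proof}

\section{Convergence of singular vectors}\label{section 4}

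We begin with the fact that a nearly triangular unitary matrix is nearly diagonal.

\begin{lemma}\label{lemma: unitary}
Let $x_1,\dots,x_k$ and $y_1,\dots,y_k$ be orthonormal bases of the same space. Suppose that $|\langle x_p,y_q\rangle|\leq\eta$ for all $p<q$, or for all $p>q$. If $\langle x_p,y_p\rangle$ is nonzero with argument $\omega$, then $\|x_p-e^{-\I\omega}y_p\|\leq k\eta$.
\end{lemma}

\begin{proof}
Let $W_{pq}=\langle x_p,y_q\rangle$. The first $r$ rows and the first $r$ columns of the unitary matrix $W$ have the same total squared norm, so
\[
\sum_{p\leq r<q}|W_{pq}|^2=\sum_{q\leq r<p}|W_{pq}|^2 .
\]
By hypothesis one side, and hence each side, is at most $k^2\eta^2/4$. The off-diagonal entries of a given row $p$ occur in these sums for $r=p$ and $r=p-1$. Thus $1-|W_{pp}|^2\leq k^2\eta^2/2$, and
\[
\|x_p-e^{-\I\omega}y_p\|^2=2(1-|W_{pp}|)\leq k^2\eta^2 .\qedhere
\]
\end{proof}

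Fix $\delta>0$, $A\in\cH^\delta$ and $t>0$, and put
\[
b=\gw_t(A),\qquad\eta=e^{-t\delta/2},\qquad\psi=\psi(A)=\psi(bb^*).
\]
From now on, the constants implied by $O(\cdot)$ depend only on $n$. Define
\[
\sigma_j^{(k)}=e^{t\lambda_j^{(k)}(A)/2},\qquad u_j^{(k)}=u_j^{(k)}(bb^*),\qquad v_j^{(k)}=b^*u_j^{(k)}/\sigma_j^{(k)} .
\]
The lower triangular matrix $b^*$ preserves $E_k$, and $\langle b^*x,b^*y\rangle=\langle x,(bb^*)^{(k)}y\rangle$ for $x,y\in E_k$. By Lemma \ref{lemma: gw}, the $v_j^{(k)}$ therefore form an orthonormal basis of $E_k$, and we have the singular value decomposition
\begin{equation}\label{eq: svd}
b^{(k)}=\sum_{j=1}^k\sigma_j^{(k)}u_j^{(k)}\big(v_j^{(k)}\big)^* .
\end{equation}

\begin{proposition}\label{proposition: vectors}
For $1\leq j\leq k\leq n$,
\[
u_j^{(k)}=(-1)^{j-1}e^{-\I\alpha_j^{(k)}}f_{k+1-j}+O(\eta),\qquad
v_j^{(k)}=e^{-\I\beta_j^{(k)}}f_j+O(\eta),
\]
where $\alpha_j^{(k)}=\sum_{q=1}^{j-1}\psi_q^{(k-j+q)}$ and $\beta_j^{(k)}=\sum_{p=j}^{k-1}\psi_j^{(p)}$.
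\end{proposition}

\begin{proof}
For $k=1$, both vectors equal $f_1$. Let $k\geq2$. We omit the superscript $(k)$ and write a prime for $(k-1)$. Applying $b^*$ to $u'_j=\sum_i\langle u_i,u'_j\rangle u_i$ and pairing with $v_i$, we get
\begin{equation}\label{eq: key}
\sigma'_j\langle v_i,v'_j\rangle=\sigma_i\langle u_i,u'_j\rangle .
\end{equation}
Both inner products have modulus at most $1$, so \eqref{eq: gaps} gives
\begin{equation}\label{eq: small}
|\langle u_i,u'_j\rangle|\leq\frac{\sigma'_j}{\sigma_i}\leq\eta\quad(i\leq j),\qquad
|\langle v_i,v'_j\rangle|\leq\frac{\sigma_i}{\sigma'_j}\leq\eta\quad(i>j).
\end{equation}

By the first bound, Lemma \ref{lemma: unitary} applies to the bases $(u_1,\dots,u_k)$ and $(f_k,u'_1,\dots,u'_{k-1})$ of $E_k$. We have $\langle u_1,f_k\rangle>0$, and $\Arg\langle u_{j+1},u'_j\rangle=\psi'_j+\pi$ by \eqref{eq: phases}. Hence
\begin{equation}\label{eq: u}
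u_1=f_k+O(\eta),\qquad u_{j+1}=-e^{-\I\psi'_j}u'_j+O(\eta)\quad(j<k).
\end{equation}

By the second bound, the lemma applies to $(v_1,\dots,v_k)$ and $(v'_1,\dots,v'_{k-1},f_k)$. By \eqref{eq: key} and \eqref{eq: phases}, $\Arg\langle v_j,v'_j\rangle=\psi'_j$. Also $\sigma_k\langle v_k,f_k\rangle=\langle u_k,b^{(k)}f_k\rangle>0$, because $b^{(k)}f_k$ is a positive multiple of $f_k$. Hence
\begin{equation}\label{eq: v}
v_k=f_k+O(\eta),\qquad v_j=e^{-\I\psi'_j}v'_j+O(\eta)\quad(j<k).
\end{equation}
The proposition follows from \eqref{eq: u} and \eqref{eq: v} by induction on $k$.
\end{proof}

\section{Convergence of action and angle coordinates}\label{section 5}

Both halves of the convergence statement are contained in one estimate.

\begin{proposition}\label{proposition: minors}
For all $\delta>0$, $A\in\cH^\delta$, $t>0$ and $1\leq i\leq k\leq n$,
\[
\Delta_i^{(k)}(\gw_t(A))=e^{t\ell_i^{(k)}(A)/2}\Big(e^{\I\theta_i^{(k)}(A)}+O(e^{-t\delta/2})\Big).
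\]
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{section 4} and omit the superscript $(k)$. Let $U$ and $V$ be the $i\times k$ matrices with entries
\[
U_{rj}=\langle f_{k+1-r},u_j\rangle,\qquad V_{rj}=\langle f_{i+1-r},v_j\rangle .
\]
By \eqref{eq: svd} and the Cauchy-Binet formula,
\[
\Delta_i(b)=\det\big(U\diag(\sigma_1,\dots,\sigma_k)V^*\big)=\sum_{|J|=i}\det U_J\ \overline{\det V_J}\ \prod_{j\in J}\sigma_j ,
\]
where $U_J$ and $V_J$ consist of the columns indexed by $J\subseteq\{1,\dots,k\}$. These determinants have modulus at most $1$. For $J_0=\{1,\dots,i\}$, the product of the $\sigma_j$ is $e^{t\ell_i(A)/2}$. For any other $J$, it is at most $\sigma_{i+1}/\sigma_i\leq\eta^2$ times this value.

By Proposition \ref{proposition: vectors}, up to $O(\eta)$ the matrix $U_{J_0}$ is diagonal with entries $(-1)^{j-1}e^{-\I\alpha_j}$, and $V_{J_0}$ is antidiagonal with entries $e^{-\I\beta_j}$. Each determinant carries the sign $(-1)^{i(i-1)/2}$, so
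\[
\det U_{J_0}\ \overline{\det V_{J_0}}=\exp\Big(\I\sum_{j=1}^i(\beta_j-\alpha_j)\Big)+O(\eta).
\]
Finally,
\[
\sum_{j=1}^i\beta_j-\sum_{j=1}^i\alpha_j=\sum_{q=1}^i\sum_{p=q}^{k-1}\psi_q^{(p)}-\sum_{q=1}^i\ \sum_{p=q+k-i}^{k-1}\psi_q^{(p)}=\theta_i^{(k)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Choose $c_n$ so that the error term in Proposition \ref{proposition: minors} has modulus at most $1/2$ whenever $t\delta\geq c_n$. For such $t$, none of the minors vanishes on $\gw_t(\cH^\delta)$, so $\Delta_t\circ\gw_t$ is defined on $\cH^\delta$. Taking logarithms, we find that uniformly on $\cH^\delta$,
\[
\zeta_i^{(k)}\circ\gw_t=\tfrac12\ell_i^{(k)}+O(t^{-1}e^{-t\delta/2}),\qquad
\varphi_i^{(k)}\circ\gw_t=\theta_i^{(k)}+O(e^{-t\delta/2}).
\]
The open sets $\cH^\delta$ cover $\cH_0$, so $\Delta_t\circ\gw_t\to\Phi$ locally uniformly on $\cH_0$. The remaining claims are Proposition \ref{proposition: poisson}.
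\end{proof}

Total positivity, which is a step in the proof of \cite{ALL}, is now a consequence. Let $AN_+$ be the set of real matrices in $AN$ with all $\Delta_i^{(k)}>0$. The Flaschka-Ratiu tori are the images under $\gw_t$ of the Gelfand-Zeitlin tori.

\begin{corollary}
Let $\delta>0$, $t\delta\geq c_n$, and let $\mathcal{T}\subseteq\cH^\delta$ be a Gelfand-Zeitlin torus. Then $\gw_t(\mathcal{T})$ meets $AN_+$ in exactly one point, the image of the point where $\psi=0$.
\end{corollary}

\begin{proof}
Let $A\in\mathcal{T}$ and $b=\gw_t(A)$. The matrix $b$ is real if and only if $bb^*$ is real. By Lemmas \ref{lemma: action angle} and \ref{lemma: gw}, this means $\psi(A)\in\{0,\pi\}^m$. In that case $e^{\I\theta_i^{(k)}(A)}=\pm1$, and by Proposition \ref{proposition: minors} this is the sign of $\Delta_i^{(k)}(b)$. All the signs are positive exactly when $\theta(A)=0$, that is, when $\psi(A)=0$.
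\end{proof}

\section{Conclusion}

The convergence in Theorem \ref{main theorem} is a fact of linear algebra. If the singular values of the nested blocks of a triangular matrix interlace with large ratios, then they determine the moduli of its corner minors to leading order, and the Gelfand-Zeitlin angles determine the arguments. The Poisson structure enters only through the count in Proposition \ref{proposition: poisson}.

The argument relies on the chain $E_1\subset\dots\subset E_n$ and on the description of $\gw$ in Gelfand-Zeitlin coordinates. It does not address the conjecture of \cite{ALL} for other compact groups, for which we refer to \cite{ABHL,AHLL}.

\end{document}
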